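\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Qp}{\Q_{p}}
\newcommand{\Zp}{\Z_{p}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\Ybar}{\overline{Y}}
\newcommand{\Qbar}{\overline{Q}_{G}}
\newcommand{\Jbar}{\overline{J}}
\newcommand{\qbar}{\overline{q}}
\newcommand{\LE}{\mathcal{LE}}
\newcommand{\AJ}{\mathrm{AJ}}
\newcommand{\aj}{\mathrm{aj}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\br}{\mathrm{br}}
\DeclareMathOperator{\Hom}{Hom}
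\DeclareMathOperator{\diag}{diag}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A direct construction of non-ordinary families of cohomology classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Rockwood's theorem that the Galois cohomology classes attached to a spherical pair interpolate over a Coleman family and over all twists, as a distribution whose order is at most the slope. The proof uses no congruences between twists and no information about torsion in cohomology. For the Lemma--Flach Euler system of $\mathrm{GSp}_{4}$ it works for every prime and needs no genericity hypothesis.
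\end{abstract}

\tableofcontents

\section{Introduction}

This article gives a new proof of the main theorem of \cite{Roc}. That theorem continues work of Loeffler \cite{Loe}, who attached norm-compatible cohomology classes to pairs of reductive groups with an open orbit on a flag variety, and of Loeffler, Rockwood and Zerbes \cite{LRZ}, who varied the ordinary parts of these classes in the weight. Rockwood treats the case of finite slope. In particular he interpolates the $\mathrm{GSp}_{4}$ classes of Loeffler--Skinner--Zerbes \cite{LSZ} over a Coleman family and over all cyclotomic twists.

His proof follows the method of \cite{LZ}. He constructs one class for each algebraic twist, proves congruences between them, and applies an Amice--V\'elu theorem in several variables over $\Q(\zeta_{p^{\infty}})$. For this he introduces new profinite coefficient modules and develops their slope theory. He also needs a bound on the torsion in their cohomology, which he deduces from the vanishing theorem of Yang--Zhu \cite{YZ}, and results of Weissauer \cite{Wei} to descend to $\Q$. We know of no other proof. The recent adaptation to $\mathrm{GL}_{3}$ in \cite{DR} also proceeds by congruences.

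We replace these ingredients by three elementary arguments. First, the twisting character in the branching vector can be replaced by any test function which is analytic on discs of radius $p^{-n}$, and after about $n$ steps up the tower the resulting vector is integral and analytic (Proposition \ref{prop:analytic}). So one class at each level carries all the twists. Second, a multiple of the Hecke projector onto the family is homotopic, integrally, to a map through a free module in the middle degree (Proposition \ref{prop:homotopy}). A homotopy survives tensor products, so this bounds the denominators of all Abel--Jacobi maps at once, and it lets us work with the usual Banach coefficients modulo $p^{s}$. Third, the cocycles at the various levels can be made equal, with no loss in their growth, by correcting one Mahler coefficient at a time (Lemma \ref{lem:glue}). This takes place over the ground field, so no descent is needed.

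Several ideas are borrowed. The level groups and the norm relation are Loeffler's, and the normalised branching vectors come from \cite{LRZ}. We follow Rockwood in using modules of functions, an idea he credits to Greenberg--Seveso \cite{GS}, and in applying a slope projector before the Hochschild--Serre map. Inserting a test function into a branching law is the device by which Barrera Salazar, Dimitrov and Williams \cite{BDW} construct $p$-adic $L$-functions from Betti cohomology, extending the overconvergent modular symbols of \cite{PS}. Passing to an open disc in weight space to gain compactness goes back to \cite{AIS}; see also \cite{Han15}.

The paper is arranged as follows.
\begin{itemize}
    \item In \S\ref{sec:setup} we fix the groups and coefficient modules.
    \item In \S\ref{sec:branch} we attach a branching vector to each test function and prove the norm relation.
    \item In \S\ref{sec:complex} we recall the definition of a Coleman family and construct the homotopy.
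    \item In \S\ref{sec:galois} we construct the Galois representation and the Abel--Jacobi map.
    \item In \S\ref{sec:dist} we prove the interpolation theorem for a general spherical pair. This is \cite[Theorem 7.8]{Roc} without its assumption on torsion, and with a class over the reflex field.
    \item In \S\ref{sec:gsp4} we specialise to $\mathrm{GSp}_{4}$. Put $\Gamma = \mathrm{Gal}(\Q(\zeta_{p^{\infty}})/\Q)$.
    \begin{theorem} \label{thm:intro}
    Let $p$ be any prime and let $\cF$ be a Coleman family of genus $2$ Siegel modular forms, of slope $h$, over a sufficiently small affinoid $\cV$ in weight space. There are a Galois representation $W_{\cF}$, finite free over $\cO(\cV)$, and a class
    $$
        z_{\cF} \in H^{1}(\Q, \sD_{h}(\Gamma \times \Zp^{\times}, W_{\cF}))
    $$
    with values in distributions of order $h$, which specialises to the normalised Lemma--Eisenstein class of Iwahori level at every weight and character for which that class is defined. Fixing the character of $\Zp^{\times}$ gives an interpolating class in $H^{1}(\Q, \sD^{\ell a}(\Gamma, W_{\cF}))$.
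    \end{theorem}
    The exact formula is in Theorem \ref{thm:gsp4}.
    \begin{remark}
    This contains \cite[Theorem 1.1]{Roc} and its precise form in \cite[\S 8.3]{Roc}. There one assumes in addition that $p > 3$, that an $L$-parameter is generic, and that the eigensystem is absent from the mod $p$ boundary cohomology. As in that paper, a Coleman family passes through a non-critical point whose cohomology lies in the middle degree (Definition \ref{def:family}).
    \end{remark}
\end{itemize}

\section{Setup} \label{sec:setup}

Let $p$ be a prime and $L/\Qp$ a finite extension, enlarged when convenient, with ring of integers $\cO$. Unadorned tensor products are over $\cO$. We are given the following data.
\begin{itemize}
    \item Connected reductive $\Q$-groups $\mathcal{G}, \mathcal{H}$ with Shimura data, satisfying Milne's axiom (SV5), and reductive models $G, H$ over $\Zp$. We write $E$ for the reflex field of $\mathcal{H}$ and $\nu: \mathcal{H} \to \mathcal{C}$ for its maximal torus quotient.
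    \item A morphism of Shimura data $\iota: \mathcal{H} \to \mathcal{G}$, extending to the models, such that $(\iota, \nu)$ is a closed immersion.
    \item Opposite parabolics $Q_{G} = L_{G}N_{G}$ and $\Qbar = L_{G}\overline{N}_{G}$ of $G$. Let $J \subset G(\Zp)$ be the parahoric subgroup of $Q_{G}$ and $\Jbar = J \cap \Qbar(\Zp)$, so that $J = \Jbar \times N_{G}(\Zp)$ as a set.
    \item The preimage $L_{G}^{0} \subset L_{G}$ of a subtorus of $L_{G}/L_{G}^{\mathrm{der}}$. We regard $\mathfrak{S} = L_{G}(\Zp)/L_{G}^{0}(\Zp)$ as a quotient of $\Qbar(\Zp)$.
    \item The value $\tau$ at $p$ of a strictly dominant cocharacter of the centre of $L_{G}$. We choose root coordinates $y = (y_{i})$ on $N_{G}$ over $\Zp$, so that $y \mapsto \tau y \tau^{-1}$ multiplies each $y_{i}$ by a positive power of $p$.
    \item The compact abelian $p$-adic Lie group $\Delta = \mathcal{C}(\Q) \backslash \mathcal{C}(\A)/\mathcal{C}^{p}\mathcal{C}(\R)^{\dagger}$ of \cite[\S 4.6]{Loe}. Here $\mathcal{C}^{p}$ is the maximal compact subgroup away from $p$, and $\mathcal{C}(\R)^{\dagger}$ consists of the components meeting the image of the stabiliser in $\mathcal{H}(\R)$ of a point of the symmetric space. We also write $\nu$ for the map $H(\Zp) \to \Delta$.
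    \item A mirabolic subgroup $Q_{H}^{0} \subset H$, in the sense of \cite[\S 4.1]{Loe}, and an element $u \in N_{G}(\Zp)$.
\end{itemize}
We impose the usual open orbit conditions on $H \subset G \times \mathcal{C}$, in the following form.
\begin{itemize}
    \item[(A)] The map $\Qbar \times Q_{H}^{0} \to G$, $(\qbar, x) \mapsto \qbar u \iota(x)$, is smooth over $\Zp$.
    \item[(B)] If $x \in Q_{H}^{0}(\Zp)$ and $u\iota(x)u^{-1} \in \Qbar(\Zp)$, then $u\iota(x)u^{-1}$ is trivial in $\mathfrak{S}$ and $\nu(x)$ is trivial in $\Delta$.
\end{itemize}

\subsection{Cohomology of Shimura varieties} \label{sec:coho}

Fix compatible neat levels away from $p$, and write $Y_{G}(K)$, $Y_{H}(K)$ for the Shimura varieties over $E$ with level $K$ at $p$. Put $Y = Y_{G}(J)$, $\Ybar = Y_{\overline{E}}$ and $d = \dim Y$. The tower at $p$ is a $K$-torsor over the variety of level $K$, so a discrete torsion $K$-module defines an \'etale sheaf, denoted by the same letter. It is a filtered union of finite locally constant sheaves. Hence pushforward along finite maps of smooth varieties, the Hochschild--Serre spectral sequence and the comparison with Betti cohomology all apply to it.

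The tower for $H$ maps to $\Delta$, equivariantly for $\nu$. By Deligne's reciprocity law this map is Galois equivariant when $G_{E}$ acts on $\Delta$ by translation through a certain character $\kappa: G_{E} \to \Delta$. We regard $\Delta$-modules as Galois modules through $\kappa$. Thus for a finite $\Delta$-module $B$, \emph{the pullback of the Galois module $B$ to $Y_{H}(K)$ is the sheaf attached to the action of $K$ on $B$ through $\nu$}. Let $E_{\infty}$ be the fixed field of $\ker \kappa$.

\subsection{Locally analytic function spaces}

Let $\cU = \operatorname{Sp} R$ be a closed polydisc in the space of characters of $\mathfrak{S}$, with $R = L\langle w \rangle$ and $R^{\circ} = \cO\langle w \rangle$ for a tuple of variables $w$. Its universal character $k_{\cU}: \mathfrak{S} \to (R^{\circ})^{\times}$ is given near $1$ by a convergent power series over $R^{\circ}$. Fix a large integer $m$ and let $A$ be the module of functions $f: J \to R^{\circ}$ such that
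\begin{itemize}
    \item $f(\qbar g) = k_{\cU}(\qbar)f(g)$ for $\qbar \in \Jbar$;
    \item $y \mapsto f(y_{0} + p^{m}y)$ lies in $R^{\circ}\langle y \rangle$ for every $y_{0} \in N_{G}(\Zp)$.
\end{itemize}
This is the unit ball of the standard analytic induction \cite{Urb, Han17, BW}. The group $J$ acts by right translation, continuously for the $p$-adic topology, so each $A/p^{s}$ is a discrete $J$-module. There is a compatible operator
$$
    (\tau^{-1} * f)(\qbar y) = f(\qbar \cdot \tau y \tau^{-1}) \qquad (\qbar \in \Jbar,\ y \in N_{G}(\Zp)),
$$
and likewise for every dominant cocharacter of the centre of $L_{G}$. Note that $(\tau^{-1} * f)(g) = f(\tau g \tau^{-1})$ whenever $g$ and $\tau g \tau^{-1}$ both lie in $J$.

A subscript $\lambda \in \cU(L)$ denotes specialisation at $\lambda$. For $\lambda$ dominant algebraic we also have the irreducible representation $V_{\lambda} = \{f \in L[G] : f(\qbar g) = \lambda(\qbar)f(g)\}$. Restriction to $J$ embeds it in $A_{\lambda}[1/p]$, and the lattice $V_{\lambda}^{\circ} = V_{\lambda} \cap A_{\lambda}$ is stable under all the above operators.

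\subsection{Hecke algebras}

Let $\T$ be the commutative $\cO$-algebra generated by the spherical Hecke operators at the good primes and by the operators at $p$ attached to dominant cocharacters. Among the latter is $U' = [J\tau^{-1}J]$: it pulls back to level $J' = J \cap \tau J \tau^{-1}$, translates by $\tau$ while applying $\tau^{-1} *$ to the coefficients, and pushes forward to level $J$. These correspondences are defined over $E$, so they commute with Galois actions and with the Hochschild--Serre spectral sequence. On cohomology with coefficients killed by a power of $p$, the action extends to the $p$-adic completion $\widehat{\T}$ of $\T \otimes R^{\circ}$.

\section{Locally analytic branching laws} \label{sec:branch}

\subsection{Branching vectors for test functions}

For $n \geq 1$ put
$$
    \rho_{n}(x) = \tau^{-n}u\iota(x)u^{-1}\tau^{n}, \qquad X_{n} = \{x \in Q_{H}^{0}(\Zp) : \rho_{n}(x) \in J\}.
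$$
In the setting of \cite{Roc}, $X_{n}$ is the level group written $Q_{H}^{0} \cap u^{-1}U_{n}u$; compare \cite[\S 4.4]{Loe}.

\begin{lemma} \label{lem:orbit}
We have $X_{n + 1} \subset X_{n}$ and $J = \Jbar \cdot \rho_{n}(X_{n})$.
\end{lemma}
\begin{proof}
Since $\tau^{-n}\Qbar(\Zp)\tau^{n} \subset \Jbar$, we have $G(\Zp) \cap \tau^{n}J\tau^{-n} = \Qbar(\Zp) \cdot \tau^{n}N_{G}(\Zp)\tau^{-n}$, which decreases with $n$. Let $y \in N_{G}(\Zp)$. Then $\tau^{n}y\tau^{-n}u \equiv u \bmod p$, so by (A) and Hensel's lemma $\tau^{n}y\tau^{-n}u = \qbar u \iota(x)$ with $\qbar \in \Qbar(\Zp)$ and $x \in Q_{H}^{0}(\Zp)$. Hence $y = (\tau^{-n}\qbar\tau^{n})\rho_{n}(x)$. The first factor is in $\Jbar$, and therefore $x \in X_{n}$.
\end{proof}

\begin{definition}
For a function $\phi$ on $\Delta$, define a function $f_{n, \phi}$ on $J$ by
$$
    f_{n, \phi}(\qbar \rho_{n}(x)) = k_{\cU}(\qbar)\,\phi(\nu(x)^{-1}) \qquad (\qbar \in \Jbar,\ x \in X_{n}).
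$$
\end{definition}
This is well defined by (B). If $\Delta$ acts on functions by $(\delta\phi)(\delta') = \phi(\delta^{-1}\delta')$, then
\begin{equation} \label{eq:equiv}
    \rho_{n}(x) \cdot f_{n, \phi} = f_{n, \nu(x)\phi} \quad (x \in X_{n}), \qquad \tau^{-1} * f_{n, \phi} = f_{n + 1, \phi}.
\end{equation}
The first identity is immediate, and the second is checked by evaluating on $\rho_{n + 1}(X_{n + 1})$.

Fix an open subgroup $\Delta^{0} \cong \Zp^{e}$ of $\Delta$, with coordinate $v = (v_{1}, \ldots, v_{e})$. For $n \geq 0$ let $\sC_{n}$ be the module of functions $\phi: \Delta \to \cO$ such that $v \mapsto \phi(\delta \cdot p^{n}v)$ lies in $\cO\langle v \rangle$ for all $\delta \in \Delta$.

\begin{proposition} \label{prop:analytic}
There is $n_{0} \geq 1$ such that $f_{n + n_{0}, \phi} \in A$ for all $n \geq 0$ and all $\phi \in \sC_{n}$.
\end{proposition}
\begin{proof}
By (A) the surjection $\Jbar \times X_{1} \to J$ is a submersion. So the map $\Theta: J \to \mathfrak{S} \times \Delta$ sending $\qbar\rho_{1}(x)$ to $(\qbar, \nu(x)^{-1})$ is locally analytic, and $\Theta(1) = 1$. Use the coordinate $v$ on $\Delta^{0}$, and coordinates on an open subgroup of $\mathfrak{S}$ on which $k_{\cU}$ is a convergent power series over $R^{\circ}$. For $n_{0}$ large, the coordinates of $y \mapsto \Theta(p^{n_{0} - 1}y)$ are series in $\Zp\langle y \rangle$ without constant term. The coordinates of
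$$
    y \mapsto \Theta(\tau^{n + n_{0} - 1}\,y\,\tau^{1 - n - n_{0}})
$$
therefore lie in $p^{n}\Zp\langle y \rangle$. By \eqref{eq:equiv}, the restriction of $f_{n + n_{0}, \phi}$ to $N_{G}(\Zp)$ is the composite of this map with $k_{\cU} \cdot \phi$, so it lies in $R^{\circ}\langle y \rangle$.
\end{proof}

\subsection{Pushforward classes}

Let $c = d - \dim Y_{H}$. The input of the construction is a class
$$
    z^{H} \in H^{d + 1 - 2c}_{\mathrm{Iw}}(Y_{H}(X_{1}), \cO(a)) = \varprojlim_{K \supset X_{1},\, s} H^{d + 1 - 2c}(Y_{H}(K), \cO/p^{s}(a))
$$
for some $a \in \Z$. From now on all cohomology of $Y$ and $\Ybar$ carries a Tate twist by $a + c$, which we do not write. Let $z_{n}^{H} = (z^{H}_{n, K})_{K \supset X_{n}}$ be the pullback of $z^{H}$ to $X_{n}$.\footnote{The hypothesis of \cite[Theorem 3.10]{Roc} is printed with pushforwards, but the result of Loeffler quoted there, and the application in \cite[\S 8.3]{Roc}, both use pullbacks.} By definition \cite[\S 2.2]{Loe}, $z^{H}_{n + 1, K'}$ is the pullback of $z^{H}_{n, K}$ whenever $K' \cap X_{n} = X_{n + 1}$ and $K = K'X_{n}$.

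Let $M$ be one of $A$, $A_{\lambda}$, $V_{\lambda}^{\circ}$, and let $B$ be a finite $\cO$-module with a continuous action of $\Delta$. Let $X_{n}$ act on $M \otimes B$ through $(\rho_{n}, \nu)$. Given $F \in (M \otimes B)^{X_{n}}$, choose an open subgroup $K \supset X_{n}$ of $H(\Zp)$ which fixes $F$ and has $\rho_{n}(K) \subset J$. Composing $\iota$ with translation by $u^{-1}\tau^{n}$ gives a finite map $\iota_{n}: Y_{H}(K) \to Y$. By \S\ref{sec:coho}, $F$ is a section of $\iota_{n}^{*}(M \otimes B)$, where $B$ is now a Galois module. Put
$$
    \xi_{n}(F) = \iota_{n, *}(z^{H}_{n, K} \cup F) \in H^{d + 1}(Y, M \otimes B).
$$
This is independent of $K$ by the projection formula, and it is functorial in $M$ and $B$. The next result is Loeffler's norm relation \cite[Proposition 4.5.2]{Loe}, and we repeat his argument with coefficients.

\begin{lemma} \label{lem:norm}
We have $U'\xi_{n}(F) = \xi_{n + 1}(\tau^{-1} * F)$.
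\end{lemma}
\begin{proof}
Let $K' = K \cap \rho_{n}^{-1}(J')$, so that $K' \cap X_{n} = X_{n + 1}$. Since $\Jbar \subset J'$, Lemma \ref{lem:orbit} shows that the injections $X_{n + 1} \backslash X_{n} \to K' \backslash K \to J' \backslash J$ are bijective. Hence $Y_{H}(K') = Y_{H}(K) \times_{Y} Y_{G}(J')$, and $z^{H}_{n, K}$ pulls back to $z^{H}_{n + 1, K'}$. By base change, the pullback of $\xi_{n}(F)$ to $Y_{G}(J')$ is the pushforward of $z^{H}_{n + 1, K'} \cup F$. The remaining steps in the definition of $U'$ replace $\iota_{n}$ by $\iota_{n + 1}$ and $F$ by $\tau^{-1} * F$.
\end{proof}

\section{Complexes of Banach modules} \label{sec:complex}

The definition of the eigenvariety rests on two standard facts, for which see \cite[\S\S 2.3, 4.2]{Urb}, \cite[\S 2]{Han17} and, for general parabolics, \cite{BW}.
\begin{itemize}
    \item There is a bounded complex $C$, the Borel--Serre complex, whose terms are finite sums of copies of $A$, such that $C \otimes_{R^{\circ}} D$ computes $H^{\bullet}(Y(\C), A \otimes_{R^{\circ}} D)$ for every $R^{\circ}$-module $D$. The Hecke operators are induced by $R^{\circ}$-linear endomorphisms of $C$ which commute up to homotopy, and $U'$ by a compact one.
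    \item Given $h \in \Q_{\geq 0}$, after shrinking $\cU$ about its centre, $C[1/p]$ has a slope $\leq h$ summand $C^{\leq h}$. This is a complex of finite projective $R$-modules, its formation commutes with specialisation, and its projector $e^{\leq h}$ is an entire power series in $U'$ over $R$.
\end{itemize}
Let $\mathcal{T}$ be the image of $\T \otimes R$ in the endomorphisms of $C^{\leq h}$ up to homotopy. Then $\operatorname{Sp}\mathcal{T}$ is a local piece of the eigenvariety, finite over $\cU$.

\begin{definition} \label{def:family}
A point of $\operatorname{Sp}\mathcal{T}$ of dominant algebraic weight $\lambda$ is \emph{non-critical} if the map $H^{\bullet}(Y(\C), V_{\lambda}) \to H^{\bullet}(Y(\C), A_{\lambda})[1/p]$ is an isomorphism on its generalised eigenspaces. Let $x_{0}$ be a non-critical point whose generalised eigenspace lies in degree $d$. A \emph{Coleman family} through $x_{0}$ is a neighbourhood of $x_{0}$ mapping isomorphically onto a neighbourhood of its weight.
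\end{definition}

These are the families of \cite[\S 5.1]{Roc}. Fix one, let $h$ be the slope of $x_{0}$, and centre $\cU$ at the weight $\lambda_{0}$ of $x_{0}$. After shrinking $\cU$ we have $\mathcal{T} = R \times \mathcal{T}'$, with the family as the first factor. Let $\theta: \T \to R^{\circ}$ be its eigensystem, which we extend to $\widehat{\T}$, and let $\alpha = \theta(U')$. Shrinking again, we may assume that $\alpha$ is $\alpha_{\lambda_{0}}$ times a unit of $R^{\circ}$.

\begin{proposition} \label{prop:homotopy}
After shrinking $\cU$, there are a finite free $R^{\circ}$-module $P$, an integer $N \geq 0$, an element $t \in \widehat{\T}$ and chain maps
$$
    P[-d] \xrightarrow{\ j\ } C \xrightarrow{\ \pi\ } P[-d]
$$
such that $\pi j = p^{N}$ and $j\pi$ is homotopic over $R^{\circ}$ to a chain map inducing $t$. The map $j$ identifies $W = P[1/p]$ with the summand of $H^{d}(C^{\leq h})$ belonging to the family.
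\end{proposition}
\begin{proof}
Let $t_{0} \in \T \otimes R$ lift $(1, 0) \in \mathcal{T}$. Idempotents split in the homotopy category of perfect complexes, so $t_{0}$ cuts out a perfect summand $C_{\theta}$ of $C^{\leq h}$, on which $\T$ acts through $\theta$. Its fibre at $\lambda$ computes the generalised $\theta_{\lambda}$-eigenspace in $H^{\bullet}(Y(\C), A_{\lambda})[1/p]$. At $\lambda_{0}$ this lies in degree $d$. By Nakayama's lemma, after shrinking $\cU$, the complex $C_{\theta}$ is homotopy equivalent to $W[-d]$ with $W$ finite free over $R$.

We obtain chain maps $j_{0}: W[-d] \to C[1/p]$ and $\pi: C[1/p] \to W[-d]$ with $\pi j_{0} = 1$, and a homotopy from $j_{0}\pi$ to $e^{\leq h}t_{0}e^{\leq h}$. These maps and the homotopy are bounded, since they are composed of $e^{\leq h}$ and of $R$-linear maps between finite modules. Choose a free lattice $P \subset W$ containing $\pi(C)$. For $N$ large, $j = p^{N}j_{0}$, $t = p^{N}e^{\leq h}t_{0}e^{\leq h}$ and $p^{N}$ times the homotopy are all integral.
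\end{proof}

\section{Classes in Galois cohomology} \label{sec:galois}

\subsection{Families of Galois representations}

Let $M$ be one of $A$, $A_{\lambda}$, $V_{\lambda}^{\circ}$, and put $\mathbf{H}(M) = \varprojlim_{s} H^{d}(\Ybar, M/p^{s})$. For a finite $\cO[G_{E}]$-module $B$, the cup product gives a Galois and Hecke equivariant map
$$
    \beta: \mathbf{H}(M) \otimes B \to H^{d}(\Ybar, M \otimes B).
$$

\begin{definition}
An element of $\widehat{\T}$ is \emph{good for $M$} if, for every $B$, it annihilates $H^{d + 1}(\Ybar, M \otimes B)$ and the kernel and cokernel of $\beta$.
\end{definition}

\begin{lemma} \label{lem:good}
The element $t$ of Proposition \ref{prop:homotopy} is good for $A$. The image $T$ of $\pi: \mathbf{H}(A) \to P$ is a lattice in $W$. It inherits a $p$-adically continuous action of $G_{E}$, and $\widehat{\T}$ acts on it through $\theta$, with $\theta(t) = p^{N}$. The same holds for each $A_{\lambda}$, giving a lattice $T_{\lambda} \subset W_{\lambda}$ and an equivariant map $T \to T_{\lambda}$.
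\end{lemma}
\begin{proof}
On $C \otimes B$ the operator $t$ is homotopic to a map through $(P \otimes B)[-d]$, so it kills the cohomology outside degree $d$. In degree $d$, let $\beta'$ be the composite
$$
    H^{d}(C \otimes B) \xrightarrow{\ \pi\ } P \otimes B \xrightarrow{\ j\ } \mathbf{H}(A) \otimes B.
$$
Then $\beta\beta' = t$ and $\beta'\beta = t$. So $t$ is good.

From $\pi j = p^{N}$ we get $p^{N}P \subset T \subset P$, and $j: P \to \mathbf{H}(A)$ is injective. Since $j\pi = t$, the kernel of $\pi$ on $\mathbf{H}(A)$ is that of $t$, which is stable under $G_{E}$ and $\widehat{\T}$. So both act on $T$. The Hecke action is through $\theta$ because this is so on $j(P)$, and $\pi t = p^{N}\pi$ gives $\theta(t) = p^{N}$. The image in $H^{d}(\Ybar, A/p^{s + N})$ of an element of $\mathbf{H}(A)$ is fixed by an open subgroup of $G_{E}$. As $p^{s + N}P \subset p^{s}T$, this subgroup also fixes its image in $T/p^{s}$, which proves continuity. For $A_{\lambda}$, specialise $j$, $\pi$ and the homotopy.
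\end{proof}

Let $\mathfrak{m} \subset R^{\circ}$ be the maximal ideal generated by $w$ and a uniformiser, and let $\Lambda = \cO[[w]]$ be the completion at $\mathfrak{m}$. Then
$$
    \mathbf{T} = p^{-3N}\,T \otimes_{R^{\circ}} \Lambda \ \subset\ W \otimes_{R^{\circ}} \Lambda
$$
is a compact $G_{E}$-module for the $\mathfrak{m}$-adic topology. Let $\cV \subset \cU$ be the polydisc $|w| \leq |p|$ and put $W_{\cV} = W \otimes_{R} \cO(\cV)$. The map $\mathbf{T} \to W_{\cV}$ is continuous, with bounded image.

\subsection{Abel--Jacobi maps}

Write $T_{M} = T$ if $M = A$, and $T_{M} = T_{\lambda}$ if $M = A_{\lambda}$ or $V_{\lambda}^{\circ}$. In each case we have an equivariant map $\pi: \mathbf{H}(M) \to T_{M}$. The Hochschild--Serre spectral sequence gives a map $\HS$ from the classes in $H^{d + 1}(Y, M \otimes B)$ which vanish over $\overline{E}$ to $H^{1}(E, H^{d}(\Ybar, M \otimes B))$. If $t'$ is good for $M$, then $t'\beta^{-1}t'$ is a well-defined equivariant map $H^{d}(\Ybar, M \otimes B) \to \mathbf{H}(M) \otimes B$. So we can set
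$$
    \aj_{t'} = \pi \circ (t'\beta^{-1}t') \circ \HS \circ t' : H^{d + 1}(Y, M \otimes B) \to H^{1}(E, T_{M} \otimes B).
$$
This is natural in $B$, and in the modules $M$ for which $t'$ is good. For any $t'' \in \widehat{\T}$ the product $t't''$ is again good, and
\begin{equation} \label{eq:aj}
    \aj_{t'} \circ t'' = \theta(t'')\,\aj_{t'}, \qquad \aj_{t't''} = \theta(t'')^{3}\,\aj_{t'}.
\end{equation}

Continuous $H^{1}$ commutes with countable inverse limits of finite modules \cite[Corollary 2.7.6]{NSW}. We may therefore make the following definition, in which the denominator does not depend on $B$.

\begin{definition}
Let $B = \varprojlim_{s} B_{s}$ with $B_{s}$ finite, and let $\xi = (\xi^{(s)}) \in \varprojlim_{s} H^{d + 1}(Y, A \otimes B_{s})$. Put
$$
    \AJ(\xi) = p^{-3N} \varprojlim_{s}\left(\aj_{t}(\xi^{(s)}) \bmod \mathfrak{m}^{s}\right) \in H^{1}(E, \mathbf{T} \mathbin{\hat{\otimes}} B).
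$$
\end{definition}

Call a dominant algebraic weight $\lambda \in \cV$ \emph{classical} if $\theta_{\lambda}$ does not occur in $H^{d + 1}(\Ybar, V_{\lambda})$. We can then choose $t' \in \T$ which annihilates this space and has $\theta_{\lambda}(t') \neq 0$. For $B$ finite free over $\cO$, the usual Abel--Jacobi map is
$$
    \AJ^{\mathrm{cl}}: H^{d + 1}(Y, V_{\lambda} \otimes B) \to H^{1}(E, W_{\lambda} \otimes B), \qquad \zeta \mapsto \theta_{\lambda}(t')^{-1}\,\pi\,\HS(t'\zeta).
$$
If the family is non-critical at $\lambda$, then $\lambda$ is classical, and $\pi$ identifies the generalised $\theta_{\lambda}$-eigenspace of $H^{d}(\Ybar, V_{\lambda})$ with $W_{\lambda}$. Both facts follow from the description of the fibres of $C_{\theta}$ in \S\ref{sec:complex}.

\begin{lemma} \label{lem:classical}
Let $\lambda$ be classical, let $B$ be finite free over $\cO$, and put $B_{s} = B/p^{s}$. Suppose that $\xi$ and $\zeta \in H^{d + 1}(Y, V_{\lambda}^{\circ} \otimes B)$ have the same image in each $H^{d + 1}(Y, A_{\lambda} \otimes B_{s})$. Then $\AJ(\xi)_{\lambda} = \AJ^{\mathrm{cl}}(\zeta)$.
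\end{lemma}
\begin{proof}
The groups $H^{i}(\Ybar, V_{\lambda}^{\circ})$ are finitely generated over $\cO$. Multiply $t'$ by a power of $p$ killing their torsion. By the universal coefficient theorem $t'$ is then good for $V_{\lambda}^{\circ}$, and $\varprojlim \aj_{t'}(\zeta) = \theta_{\lambda}(t')^{3}\AJ^{\mathrm{cl}}(\zeta)$. Now $tt'$ is good for all three modules in $A \to A_{\lambda} \leftarrow V_{\lambda}^{\circ}$. Naturality of $\aj_{tt'}$ and \eqref{eq:aj} give the claim after dividing by $\theta_{\lambda}(tt')^{3}$.
\end{proof}

The proof also shows that $\AJ^{\mathrm{cl}}(\zeta)$ depends only on the reductions of $\zeta$ modulo powers of $p$, so we may apply $\AJ^{\mathrm{cl}}$ to compatible systems of such reductions.

\section{Distribution valued Galois cohomology classes} \label{sec:dist}

\subsection{Distributions of finite order}

Let $\sP$ be the space of functions $\Delta \to L$ which are polynomial on each coset of $\Delta^{0}$. Choose a base point in each coset. Then $\sP$ has a \emph{Mahler basis} consisting of the functions $\epsilon$ equal to $\binom{v_{1}}{k_{1}} \cdots \binom{v_{e}}{k_{e}}$ on one coset and to zero on the others. For such an $\epsilon$ put
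$$
    \ell_{n}(\epsilon) = \prod_{i = 1}^{e} \lfloor k_{i}/p^{n} \rfloor!.
$$
Amice's theorem \cite{Ami}, \cite[\S I.4]{Col} says that the functions $\ell_{n}(\epsilon)\epsilon$ form an orthonormal basis of $\sC_{n}$.

\begin{definition}
Let $\sD^{\ell a}(\Delta, W_{\cV})$ be the space of locally analytic distributions on $\Delta$ with values in $W_{\cV}$. The subspace $\sD_{h}(\Delta, W_{\cV})$ of distributions of \emph{order $h$} consists of those $\mu$ for which
$$
    \sup_{n \geq 0}\ \sup_{\phi \in \sC_{n}}\ p^{-hn}\norm{\mu(\phi)} < \infty.
$$
Galois acts by $(g\mu)(\phi) = g \cdot \mu(\kappa(g)^{-1}\phi)$. We compute the cohomology of $\sD_{h}$ with cochains which are bounded for this norm and whose value on each $\phi$ is continuous.
\end{definition}

We have $\epsilon \in \sC_{n}$ as soon as $p^{n} > \max_{i} k_{i}$. By the description of functions of class $h$ through their Mahler coefficients \cite[\S I.5]{Col}, our $\sD_{h}$ is therefore contained in the space of that name in \cite[\S 7.2]{Roc}, and our cochains are continuous for the weak topology used there. They are also continuous for the Fr\'echet topology of $\sD^{\ell a}$, because the inclusions $\sC_{n}[1/p] \to \sC_{n + 1}[1/p]$ are compact.

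For $n \geq 0$ consider the compact Galois module
$$
    M_{n} = \Hom_{\cO}(\sP \cap \sC_{n},\ \alpha^{-n}\mathbf{T}) \ \subset\ \Hom_{L}(\sP, \mathbf{T}[1/p]).
$$
We have $M_{n + 1} \subset \alpha^{-1}M_{n}$. Each element of $M_{n}$ extends uniquely to $\sC_{n}$, so $\bigcap_{n} M_{n}$ maps to a bounded subset of $\sD_{h}(\Delta, W_{\cV})$. The following lemma is a Mittag-Leffler argument with bounds.

\begin{lemma} \label{lem:glue}
For every sequence $b_{n} \in M_{n}$ there is a sequence $a_{n} \in M_{n}$ with $a_{n + 1} - a_{n} = b_{n}$.
\end{lemma}
\begin{proof}
A functional lies in $M_{n}$ if and only if its value on each $\epsilon$ lies in the lattice $(\alpha_{\lambda_{0}}^{n}\ell_{n}(\epsilon))^{-1}\mathbf{T}$. So we may treat each $\epsilon$ separately. The lattice grows with the number $o_{n} = nh + v_{p}(\ell_{n}(\epsilon))$, and Legendre's formula gives
$$
    o_{n + 1} - o_{n} = h - \sum_{i} \lfloor k_{i}/p^{n + 1} \rfloor.
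$$
This difference is non-decreasing in $n$ and is eventually $h \geq 0$. Hence $o_{n}$ decreases up to some index $n_{\epsilon}$ and is non-decreasing afterwards. Put
$$
    a_{n}(\epsilon) = \sum_{n_{\epsilon} \leq i < n} b_{i}(\epsilon) \quad (n \geq n_{\epsilon}), \qquad a_{n}(\epsilon) = -\sum_{n \leq i < n_{\epsilon}} b_{i}(\epsilon) \quad (n < n_{\epsilon}).
$$
Every index $i$ in either sum has $o_{i} \leq o_{n}$, so $a_{n} \in M_{n}$.
\end{proof}

\subsection{Analytic classes in Galois cohomology}

By a \emph{character} of $\Delta$ we mean a continuous homomorphism $\chi: \Delta \to (\cO')^{\times}$, where $\cO'$ is a finite flat $\cO$-algebra. For large $n$ it lies in $\sC_{n} \otimes \cO'$, so Proposition \ref{prop:analytic} gives $f_{n, \chi} \in A \otimes \cO'$ for large $n$. By \eqref{eq:equiv}, $f_{n, \chi}$ is then an $X_{n}$-invariant vector of $A \otimes \cO'(\chi)$. We write $\xi_{n}(f_{n, \chi})$ for the system of classes attached to its reductions modulo $p^{s}$, and use the same notation, extended linearly, for invariant vectors of $V_{\lambda} \otimes \cO'(\chi)$.

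\begin{theorem} \label{thm:main}
There is a class $z \in H^{1}(E, \sD_{h}(\Delta, W_{\cV}))$ with the following properties.
\begin{enumerate}
    \item For every character $\chi$ and every $n \geq 1$ with $f_{n, \chi} \in A \otimes \cO'$,
    $$
        \int_{\Delta} \chi\, z = \alpha^{-n}\AJ(\xi_{n}(f_{n, \chi})) \quad \text{in } H^{1}(E, W_{\cV} \otimes \cO'(\chi)).
    $$
    \item For every classical $\lambda \in \cV$, every $\chi$ and every $n \geq 1$ such that the specialisation $f_{n, \chi, \lambda}$ lies in $V_{\lambda} \otimes \cO'$,
    $$
        \int_{\Delta} \chi\, z_{\lambda} = \alpha_{\lambda}^{-n}\AJ^{\mathrm{cl}}(\xi_{n}(f_{n, \chi, \lambda})).
    $$
    \item Let $\chi_{1}, \ldots, \chi_{e}: \Delta \to \cO^{\times}$ be characters forming a system of local coordinates. The restriction of $z$ to $E_{\infty}$ is determined by its integrals against the monomials in the $\chi_{i}$ multiplied by characters of finite order.
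\end{enumerate}
\end{theorem}
\begin{proof}
Let $\sP_{n, s} \subset \sP \cap \sC_{n}$ be the submodule of functions of degree $\leq s$. It is finite free and $\Delta$-stable. Put $B_{n, s} = \Hom_{\cO}(\sP_{n, s}, \cO/p^{s})$. By Proposition \ref{prop:analytic} and \eqref{eq:equiv}, the map
$$
    F_{n}: \phi \mapsto f_{n + n_{0}, \phi}
$$
is an $X_{n + n_{0}}$-invariant element of $\Hom_{\cO}(\sP_{n, s}, A/p^{s}) = A \otimes B_{n, s}$, compatibly in $s$. Since $\mathbf{T} \mathbin{\hat{\otimes}} \varprojlim_{s} B_{n, s} = \alpha^{n}M_{n}$, we obtain a class
$$
    \alpha^{-n}\AJ(\xi_{n + n_{0}}(F_{n})) \in H^{1}(E, M_{n}).
$$
Let $\psi_{n}$ be a continuous cocycle representing it.

The restriction of $F_{n + 1}$ to $\sC_{n}$ is $\tau^{-1} * F_{n}$. By Lemma \ref{lem:norm} and \eqref{eq:aj}, the cocycles $\psi_{n + 1}$ and $\psi_{n}$ are cohomologous in $\alpha^{-1}M_{n}$, say $\psi_{n + 1} - \psi_{n} = \partial b_{n}$ with $b_{n} \in \alpha^{-1}M_{n}$. Lemma \ref{lem:glue} gives $a_{n} \in \alpha^{-1}M_{n}$ with $a_{n + 1} - a_{n} = b_{n}$. Then
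$$
    \psi = \psi_{n} - \partial a_{n}
$$
does not depend on $n$. It therefore takes values in $\alpha^{-1}\bigcap_{n} M_{n}$, and defines a cocycle with values in $\sD_{h}(\Delta, W_{\cV})$. Let $z$ be the class of $\alpha^{-n_{0}}\psi$.

By Lemma \ref{lem:norm}, the right-hand sides in (1) and (2) do not change when $n$ increases, so it suffices to treat large $n$. If $\chi \in \sC_{n} \otimes \cO'$, then evaluation at $\chi$ is a continuous $\Delta$-equivariant map $\varprojlim_{s} B_{n, s} \to \cO'(\chi)$, and it sends $F_{n}$ to $f_{n + n_{0}, \chi}$. As $\psi$ is cohomologous to $\psi_{n}$ in $\alpha^{-1}M_{n}$, naturality in $B$ gives (1). Part (2) follows from (1) and Lemma \ref{lem:classical}.

For (3), note that $G_{E_{\infty}}$ acts on $\sD_{h}(\Delta, W_{\cV})$ only through $W_{\cV}$. Since $W_{\cV}$ is finite free over a domain, finitely many elements $g_{i} \in G_{E_{\infty}}$ have the same invariants in $W_{\cV}$ as the whole group. The map $(g_{i} - 1)_{i}$ is strict, as is any linear map of finite modules over an affinoid algebra. So there is a constant $C_{0}$ such that every coboundary $G_{E_{\infty}} \to W_{\cV}$ has a primitive of norm at most $C_{0}$ times its supremum norm. In particular a uniform limit of coboundaries is a coboundary.

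Now let $\psi'$ be a cocycle on $G_{E_{\infty}}$ whose integrals in (3) all vanish in cohomology. For large $n$, the monomials in the $\chi_{i}$ multiplied by indicator functions of cosets of $p^{n}\Delta^{0}$ span a dense subspace of $\sC_{n}[1/p]$. Hence each $\psi'(\epsilon)$ is a coboundary. Let $\mu(\epsilon)$ be a primitive of it with the above bound. By Amice's theorem these values define a distribution $\mu$ of order $h$, and $\psi' = \partial\mu$.
\end{proof}

\begin{remark}
To recover \cite[Theorem 7.8]{Roc}, let $\Delta_{n}$ be the finite quotient of $\Delta$ of level $p^{n}$ used there. Take for $\chi$ the product of a monomial $\underline{\chi}^{\underline{j}}$ and the tautological character $\Delta \to \cO[\Delta_{n}]^{\times}$. Then $f_{n, \chi}$ is the translated spherical vector of \cite[\S 7.1]{Roc}, and $\xi_{n}(f_{n, \chi})$ is the pushforward class on $Y \times \Delta_{n}$. The Abel--Jacobi map of that paper is also $\HS$ preceded by a Hecke projector, so it agrees with ours by naturality for the map from $A$ to its coefficient module. Restricting (1) to $E_{\infty}$ and taking the coefficient of $1 \in \Delta_{n}$ gives the interpolation formula stated there. The uniqueness in (3) uses the coefficients of all elements of $\Delta_{n}$. Its proof applies to any space of distributions defined by bounds on Mahler coefficients, including that of \cite{Roc}. If $W_{\cV}^{G_{E_{\infty}}} = 0$, then inflation--restriction shows that $z$ itself is unique.
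\end{remark}

\section{Application to \texorpdfstring{$\mathrm{GSp}_{4}$}{GSp(4)}} \label{sec:gsp4}

We use the conventions of \cite{LSZ}. The group $G = \mathrm{GSp}_{4}$ is defined by the antidiagonal form with entries $1, 1, -1, -1$, and its multiplier $\mu$ corresponds to the sheaf $\Qp(-1)$. The group $H = \mathrm{GL}_{2} \times_{\mathrm{GL}_{1}} \mathrm{GL}_{2}$ is embedded with its first factor on the coordinates $1, 4$ and its second on the coordinates $2, 3$. We take $Q_{G}$ to be the upper triangular Borel subgroup, $L_{G}^{0} = 1$ and $\tau = \diag(p^{3}, p^{2}, p, 1)$. Thus $E = \Q$, $d = 3$ and $c = 1$.

Following \cite{LRZ}, we apply the general theory to $\tilde{H} = H \times \mathrm{GL}_{1}$. The extra factor maps trivially to $G$ and multiplies the tower of Shimura varieties by the constant scheme $\Zp^{\times}$. Let $\sigma$ be the projection to this factor and put $\gamma = \mu/\sigma$. Then $(\gamma, \sigma)$ identifies $\Delta$ with $(\Zp^{\times})^{2}$, and $\kappa = (\chi_{\mathrm{cyc}}^{-1}, 1)$. So $\Delta = \Gamma \times \Zp^{\times}$. Put
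$$
    Q_{\tilde{H}}^{0} = \left\{ x = \left(\begin{psmallmatrix} \gamma\sigma & b \\ 0 & 1 \end{psmallmatrix}, \begin{psmallmatrix} \gamma & b' \\ 0 & \sigma \end{psmallmatrix}, \sigma\right) \right\}, \qquad u = \begin{psmallmatrix} 1 & 1 & 1 & 0 \\ & 1 & 0 & 1 \\ & & 1 & -1 \\ & & & 1 \end{psmallmatrix}.
$$

\begin{lemma} \label{lem:gsp4orbit}
Conditions (A) and (B) hold for every $p$, and $\nu(X_{n}) = (1 + p^{n}\Zp)^{2}$.
\end{lemma}
\begin{proof}
The first two rows of $u\iota(x)$ are $(\gamma\sigma, \gamma, b' + \sigma, b)$ and $(0, \gamma, b', 1)$. So $u\iota(x) = \diag(\gamma\sigma, \gamma, \sigma, 1)\,g$, where $g \in N_{G}$ has entries
$$
    (g_{12}, g_{24}, g_{23}, g_{14}) = (\sigma^{-1},\ \gamma^{-1},\ b'/\gamma,\ b/(\gamma\sigma)).
$$
These four entries are coordinates on $N_{G}$. Hence the orbit map to $\Qbar \backslash G$ is an open immersion, which gives (A) and (B). Moreover $x \in X_{n}$ if and only if $g = \tau^{n}y\tau^{-n}u$ for some $y \in N_{G}(\Zp)$, and in that case
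\begin{equation} \label{eq:explicit}
    \nu(x)^{-1} = (1 - p^{n}y_{23} + p^{2n}y_{24},\ 1 + p^{n}y_{12}). 
\end{equation}
The last claim follows.
\end{proof}

In this example Proposition \ref{prop:analytic} amounts to substituting \eqref{eq:explicit} into a power series.

\subsection{Eisenstein classes}

Fix the data away from $p$ as in \cite[\S 8.4]{LSZ}: tame levels, integral Schwartz functions $\Phi_{1}^{(p)}, \Phi_{2}^{(p)}$, and smoothing integers $c_{1}, c_{2}$. For $b \in \Zp^{\times}$ and $s \geq 1$ put $\Phi_{i, s}^{b} = \Phi_{i}^{(p)} \otimes \mathrm{ch}((0, b) + p^{s}\Zp^{2})$. Let $S_{k}$ be the module of symmetric $k$-tensors in the dual of the standard representation of $\mathrm{GL}_{2}$. Its highest weight vector $e_{k}$ is fixed by the group $K_{\infty} = \begin{psmallmatrix} * & * \\ 0 & 1 \end{psmallmatrix} \subset \mathrm{GL}_{2}(\Zp)$. We write ${}_{c_{i}}\Eis^{k}(\Phi)$ for the smoothed \'etale realisation of Beilinson's Eisenstein class. It lies in $H^{1}$ of the modular curve with coefficients in $S_{k}(1)$, and it is $\mathrm{GL}_{2}(\Zp)$-equivariant in $\Phi$.

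The Siegel units attached to the $\Phi_{i, s}^{1}$ form a class ${}_{c_{i}}\mathcal{EI} \in H^{1}_{\mathrm{Iw}}(Y_{\mathrm{GL}_{2}}(K_{\infty}), \Zp(1))$. We use the following theorem of Kings \cite[Theorem 4.7.1]{Kin}; see also \cite[\S 4]{KLZ}.

\begin{theorem}[Kings] \label{thm:kings}
For $k \geq 0$, the projection of ${}_{c_{i}}\mathcal{EI} \cup e_{k}$ to the level $\{g \equiv \begin{psmallmatrix} * & * \\ 0 & 1 \end{psmallmatrix} \bmod p^{s}\}$ is ${}_{c_{i}}\Eis^{k}(\Phi_{i, s}^{1})$.
\end{theorem}

Consider the map $\tilde{H} \to \mathrm{GL}_{2} \times \mathrm{GL}_{2}$ given by $(h_{1}, h_{2}, \sigma) \mapsto (h_{1}, \sigma^{-1}h_{2})$. The preimage of $K_{\infty}^{2}$ is $Q_{\tilde{H}}^{0}(\Zp)$, and $\tilde{H}(\Zp)$ acts transitively on pairs of primitive vectors. So the squares relating the two level towers are Cartesian, and ${}_{c_{1}}\mathcal{EI} \cup {}_{c_{2}}\mathcal{EI}$ pulls back to a class in $H^{2}_{\mathrm{Iw}}(Y_{\tilde{H}}(Q_{\tilde{H}}^{0}(\Zp)), \Zp(2))$. We take $z^{H}$ to be its pullback to $X_{1}$. The unwritten Tate twist is thus by $3$.

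\subsection{Lemma--Eisenstein classes}

Write $\lambda = (r_{1}, r_{2}; r_{0})$ for the weight $\diag(a_{1}, a_{2}, a_{3}, a_{4}) \mapsto a_{4}^{-r_{1}}a_{3}^{-r_{2}}(a_{1}a_{4})^{r_{0}}$, where $r_{1} \geq r_{2} \geq 0$. The parameter $r_{0}$ only contributes a Tate twist. Let
$$
    0 \leq q \leq r_{2}, \qquad 0 \leq r \leq r_{1} - r_{2}, \qquad t_{1} = r_{1} - q - r, \qquad t_{2} = r_{2} - q + r.
$$
By the branching law \cite[Proposition 4.3.1]{LSZ} there is a non-zero $H$-equivariant map, unique up to a scalar,
$$
    \br: S_{t_{1}} \boxtimes S_{t_{2}} \to V_{\lambda} \otimes \mu^{q - r_{0}}.
$$
The pullback of $S_{t_{1}} \boxtimes S_{t_{2}}$ along $\tilde{H} \to \mathrm{GL}_{2} \times \mathrm{GL}_{2}$ is $(S_{t_{1}} \boxtimes S_{t_{2}}) \otimes \sigma^{t_{2}}$. Hence $f = \br(e_{t_{1}} \otimes e_{t_{2}})$ is a $Q_{\tilde{H}}^{0}$-invariant vector of $V_{\lambda} \otimes \chi_{0}$, where
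$$
    \chi_{0} = \mu^{q - r_{0}}\sigma^{t_{2}} = \gamma^{q - r_{0}}\sigma^{r + r_{2} - r_{0}}.
$$
Since the orbit of $u$ is open, $f(u) \neq 0$. As in \cite{LRZ, Roc} we normalise $\br$ by $f(u) = 1$.

Let $K_{n} \subset \tilde{H}(\Zp)$ be generated by $X_{n}$ and the principal congruence subgroup of level $p^{3n}$. Then $\rho_{n}(K_{n}) \subset J$ and $\nu(K_{n}) = (1 + p^{n}\Zp)^{2}$. So $\iota_{n}$ and the Weil pairing give a finite map $\iota_{n}': Y_{H}(K_{n} \cap H) \to Y_{\Q(\zeta_{p^{n}})}$.

\begin{definition}
For $b \in \Zp^{\times}$ put
$$
    \LE_{n, b} = \iota'_{n, *} \circ (\tau^{-n} * u) \circ \br\left({}_{c_{1}}\Eis^{t_{1}}(\Phi_{1, 3n}^{1}) \cup {}_{c_{2}}\Eis^{t_{2}}(\Phi_{2, 3n}^{b})\right) \in H^{4}(Y_{\Q(\zeta_{p^{n}})}, V_{\lambda}(r_{0} - q)).
$$
For a character $\eta = \eta_{1}(\gamma)\eta_{2}(\sigma)$ of $((\Z/p^{n}\Z)^{\times})^{2}$ put
$$
    \LE_{n}^{[\lambda, q, r]}(\eta) = \sum_{b} \eta_{2}(b)\,\mathrm{pr}_{\eta_{1}}(\LE_{n, b}) \in H^{4}(Y, V_{\lambda}(r_{0} - q) \otimes \eta_{1}).
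$$
Here $b$ runs over representatives of $(\Z/p^{n}\Z)^{\times}$, and $\mathrm{pr}_{\eta_{1}}$ is Shapiro's isomorphism followed by $\eta_{1}$ on the group ring.
\end{definition}

These are the Lemma--Eisenstein classes of \cite{LSZ}, for the test data of Iwahori level and the normalisation used in \cite[\S 8.3]{Roc}.

\begin{lemma} \label{lem:le}
For $\chi = \chi_{0}\eta$ we have $f_{n, \chi, \lambda} = \tau^{-n} * uf$ and $\xi_{n}(f_{n, \chi, \lambda}) = \LE_{n}^{[\lambda, q, r]}(\eta)$.
\end{lemma}
\begin{proof}
We have $f(\qbar u \iota(x)) = \lambda(\qbar)\chi_{0}(\nu(x))^{-1}$, and $\eta$ is trivial on $\nu(X_{n})$. This gives the first identity. Projection to finite level commutes with pullback in Cartesian squares. So by Theorem \ref{thm:kings}, the projection of $z_{n}^{H} \cup f$ to level $K_{n}$ is obtained by applying $\br$ to the pullback of ${}_{c_{1}}\Eis^{t_{1}}(\Phi_{1, 3n}^{1}) \cup {}_{c_{2}}\Eis^{t_{2}}(\Phi_{2, 3n}^{1})$.

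Now $Y_{\tilde{H}}(K_{n})$ is the disjoint union of copies of $Y_{H}(K_{n} \cap H)$ indexed by the representatives $b$. On the copy indexed by $b$, the map to the second modular curve is translated by the scalar matrix $b^{-1}$, and the trivialisation of $\sigma^{t_{2}}\eta_{2}$ from \S\ref{sec:coho} contributes the factor $b^{t_{2}}\eta_{2}(b)$. Since $b^{-1}$ acts on $S_{t_{2}}$ by $b^{t_{2}}$, the second Eisenstein class becomes $\eta_{2}(b)$ times its image under the action of $b^{-1}$. That image is ${}_{c_{2}}\Eis^{t_{2}}(\Phi_{2, 3n}^{b})$. Summing the pushforwards over $b$ gives the second identity.
\end{proof}

\subsection{Lemma--Flach classes in families}

Let $\cF$ be a Coleman family for $\mathrm{GSp}_{4}$ of slope $h$. Take $\cV$ as in \S\ref{sec:galois} and put $W_{\cF} = W_{\cV}$. By Lemma \ref{lem:gsp4orbit}, Theorem \ref{thm:main} applies. It gives a class $z$ over $\Q$ which satisfies the interpolation formula (1) over the whole of $\cV$, and whose restriction to $\Q(\zeta_{p^{\infty}})$ is determined by that formula. It remains to shift the second variable so that its exponent is $r$.

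\begin{theorem} \label{thm:gsp4}
There is a class $z_{\cF} \in H^{1}(\Q, \sD_{h}(\Gamma \times \Zp^{\times}, W_{\cF}))$ such that
$$
    \int \gamma^{q - r_{0}}\sigma^{r}\eta\ z_{\cF, \lambda} = \alpha_{\lambda}^{-n}\AJ^{\mathrm{cl}}\left(\LE_{n}^{[\lambda, q, r]}(\eta)\right) \quad \text{in } H^{1}(\Q, W_{\lambda}(r_{0} - q) \otimes \eta_{1})
$$
for all classical $\lambda = (r_{1}, r_{2}; r_{0}) \in \cV$, all $0 \leq q \leq r_{2}$ and $0 \leq r \leq r_{1} - r_{2}$, all $n \geq 1$, and all characters $\eta$ modulo $p^{n}$.
\end{theorem}
\begin{proof}
The character $\omega = k_{\cU}(\diag(\sigma, 1, \sigma, 1))^{-1}$ of $\Delta$ specialises at $\lambda$ to $\sigma^{r_{2} - r_{0}}$. It lies in $\sC_{n} \mathbin{\hat{\otimes}} R^{\circ}$ for large $n$, and $\omega \circ \kappa = 1$. So multiplication by $\omega$ is a Galois equivariant automorphism of $\sD_{h}(\Delta, W_{\cF})$. Put $z_{\cF} = \omega z$. The left-hand side is then $\int \chi_{0}\eta\, z_{\lambda}$, and the formula follows from Theorem \ref{thm:main}(2) and Lemma \ref{lem:le}.
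\end{proof}

For fixed $r \geq 0$, evaluating distributions on the functions $\phi(\gamma)\sigma^{r}$ is a continuous Galois equivariant map $\sD_{h}(\Gamma \times \Zp^{\times}, W_{\cF}) \to \sD_{h}(\Gamma, W_{\cF}) \subset \sD^{\ell a}(\Gamma, W_{\cF})$. The image of $z_{\cF}$ is the one-variable class of Theorem \ref{thm:intro}, and that theorem is proved.

\begin{remark}
Comparing the classes of Iwahori level with those for unramified test data at $p$ introduces an explicit Euler factor. That is a local computation at a single classical weight and plays no part in the interpolation. Rockwood quotes it from \cite[Theorem 7.1.1]{LRZ}, which rests on \cite{LoeZeta}, and we do not reprove it.
\end{remark}

\end{document}
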